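\documentclass[12pt]{article}
\usepackage{amsmath,amssymb,amsthm,times}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}

\newcommand{\Aut}{\mathrm{Aut}}
\newcommand{\Sym}{\mathrm{Sym}}
\newcommand{\Cay}{\mathrm{Cay}}
\newcommand{\V}{\mathrm V}
\newcommand{\C}{\mathrm C}
\newcommand{\K}{\mathrm K}

\begin{document}

\title{Locally finite vertex-transitive graphs in which every automorphism fixes a vertex}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We prove that there is an infinite, connected, locally finite, vertex-transitive graph each of whose automorphisms fixes a vertex. This answers a question of Martineau. We also construct an infinite locally finite Cayley graph admitting a vertex-transitive group of automorphisms without derangements, and we show that no connected $3$-valent graph admits such a group.
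\end{abstract}

\section{Introduction}\label{intro}

Must a homogeneous object have a symmetry that moves every one of its points? For finite objects the answer is yes: by a theorem of Jordan~\cite{Jordan}, a transitive group on a finite set with at least two elements contains a \emph{derangement}, that is, an element without fixed points. For infinite objects the answer can be no, since every isometry of the real projective plane has a fixed point. This paper is about locally finite graphs, which lie between these two settings. We show that Jordan's theorem fails for their full automorphism groups.

Unless stated otherwise, our graphs are simple, connected and locally finite. Groups act on the right. We write $\V\Gamma$ for the vertex-set of a graph $\Gamma$, $\Gamma(v)$ for the neighbourhood of a vertex $v$, and $G_v$ for the stabiliser of $v$ in a subgroup $G$ of $\Aut(\Gamma)$.

A graph is a Cayley graph precisely when it admits a vertex-transitive group in which every non-identity element is a derangement. Vertex-transitive graphs can be far from having this property. For instance, Freedman and Lee~\cite{FL} recently disproved the Polycirculant Conjecture by finding finite vertex-transitive graphs with no derangement of prime order among their automorphisms. The following notions, due to Martineau~\cite{Mar}, describe the most extreme possibility.

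\begin{definition}\label{def:rotary}
A subgroup $G$ of $\Aut(\Gamma)$ is \emph{rotarily transitive} if it is transitive on $\V\Gamma$ and each of its elements fixes a vertex. The graph $\Gamma$ is \emph{rotarily transitive} if $\Aut(\Gamma)$ has such a subgroup, and is \emph{strongly rotarily transitive} if $\Aut(\Gamma)$ is itself rotarily transitive.
\end{definition}

Martineau showed that infinite rotarily transitive graphs exist, using groups of Ivanov that have finite exponent and finitely many conjugacy classes. This construction gives no control over the full automorphism group. He also found infinite strongly rotarily transitive graphs, but these are not locally finite. He then posed the following questions about infinite, connected, locally finite graphs.
\begin{description}
\item[$(1)$] Is there a strongly rotarily transitive one?
\item[$(2)$] Is there one that is both rotarily transitive and a Cayley graph?
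\item[$(3)$] What is the least valency of a (strongly) rotarily transitive one?
\item[$(4)$] Can a rotarily transitive group have infinite vertex-stabilisers?
\item[$(5)$] Is there a strongly rotarily transitive $\Gamma$ with $\Aut(\Gamma)_v$ finite?
\item[$(6)$] Is there a strongly rotarily transitive $\Gamma$ with $\Aut(\Gamma)_v$ infinite?
\end{description}
Our main result answers $(1)$ and $(5)$.

\begin{theorem}\label{thm:main}
For every sufficiently large prime $p$, there is an infinite, connected, locally finite, vertex-transitive graph $\Gamma$ such that every automorphism of $\Gamma$ fixes a vertex and $|\Aut(\Gamma)_v|=p$ for every $v\in\V\Gamma$.
\end{theorem}

We deduce Theorem~\ref{thm:main} from a more general statement, in which both the automorphism group and the vertex-stabiliser are prescribed.

\begin{theorem}\label{thm:rigid}
Let $G$ be an infinite finitely generated group with no element of order $2$, in which every non-identity element has infinitely many conjugates. Let $H$ be a finite subgroup of $G$. Then there is a connected locally finite graph on the right cosets of $H$ whose full automorphism group is $G$, acting by right multiplication.
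\end{theorem}

The closest earlier work is that of Leemann and de la Salle~\cite{LS1,LS2} on graphical regular representations of finitely generated groups, which contains the case $H=1$. The next theorem answers $(2)$ and $(4)$ with a single example.

\begin{theorem}\label{thm:cayley}
There is an infinite, connected, locally finite Cayley graph admitting a rotarily transitive group of automorphisms with infinite vertex-stabilisers.
\end{theorem}

We do not answer $(6)$, and for $(3)$ we obtain only the following lower bound. It makes no assumption on the vertex-stabilisers.

\begin{theorem}\label{thm:cubic}
An infinite connected rotarily transitive graph has valency at least $4$.
\end{theorem}

\subsection{Plan of the paper and outline of the proof of Theorem~\ref{thm:main}}

In Section~\ref{sec:groups} we record what we need about Ivanov's groups. Each of them acts without derangements on the cosets of a subgroup of order $p$. The task is therefore to find an invariant graph on these cosets with no further automorphisms.

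This is done in Section~\ref{sec:graphs}. Given a finite set $F$ of cosets, we first find a coset $w$ in general position with respect to $F$ (Section~\ref{ss:remote}). We then use such cosets in two ways. Joining $w$ to a whole ball gives a graph for which every automorphism preserving each edge-orbit lies in $G$ (Section~\ref{ss:colour}). Joining $w$ to the two ends of an edge increases the number of triangles on that edge, and does not affect the other existing edge-orbits (Section~\ref{ss:triangles}). By repeating the second operation, we force all automorphisms to preserve the original edge-orbits. These steps are put together in Section~\ref{sec:main}.

Theorems~\ref{thm:cayley} and~\ref{thm:cubic} are proved in Sections~\ref{sec:cayley} and~\ref{sec:cubic}. Section~\ref{sec:remarks} comments on what remains open.

\medskip
\noindent\textbf{Remark:} Theorems~\ref{thm:main} and~\ref{thm:cayley} depend on Ivanov's theorem, which is deep. We use only its statement, and no feature of the presentations by which his groups are defined.

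\section{The groups in Theorem~\ref{thm:main}}\label{sec:groups}

\begin{theorem}[Ivanov, see {\cite[Theorem~41.2]{Ols}}]\label{thm:ivanov}
For every sufficiently large prime $p$, there is an infinite finitely generated group of exponent $p$ with exactly $p$ conjugacy classes.
\end{theorem}

For each such odd prime $p$, we fix a group $M_p$ as in Theorem~\ref{thm:ivanov} and a subgroup $H_p$ of order $p$. The first assertion below is the one underlying Martineau's example.

\begin{lemma}\label{lem:ivanov}
Every element of $M_p$ is conjugate to an element of $H_p$. Moreover, $M_p$ satisfies the hypotheses of Theorem~\ref{thm:rigid}.
\end{lemma}

\begin{proof}
If $g\in M_p$ conjugates one non-identity element of $H_p$ to another, then $g$ induces an automorphism of $H_p$. Its order divides both $p$ and $p-1$, so it is trivial. Hence the $p$ elements of $H_p$ are pairwise non-conjugate, and they represent all the conjugacy classes.

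Consequently, a non-trivial normal subgroup of $M_p$ contains $H_p$ and is equal to $M_p$. An infinite simple group has trivial centre and no proper subgroup of finite index. Thus the centraliser of each non-identity element has infinite index. Finally, $M_p$ has no element of order $2$ because $p$ is odd.
\end{proof}

\section{$G$-invariant graphs on the cosets of $H$}\label{sec:graphs}

In this section, $G$ and $H$ are as in Theorem~\ref{thm:rigid}, $\Omega$ is the set of right cosets of $H$, and $v\in\Omega$ is the coset $H$. The kernel of the action of $G$ on $\Omega$ is a finite normal subgroup and hence is trivial. We regard $G$ as a subgroup of $\Sym(\Omega)$.

Each point of $\Omega$ lies in at most $2|H|$ members of a given $G$-orbit of $2$-subsets. So a $G$-invariant graph on $\Omega$ is locally finite if and only if it has finitely many edge-orbits. In particular, if $S$ is a finite generating set of $G$, then the pairs $\{v^g,v^{sg}\}$ with $s\in S\setminus H$ and $g\in G$ are the edges of a connected, locally finite, $G$-invariant graph. We call this graph $\Gamma_0$.

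\subsection{Remote points}\label{ss:remote}

\begin{definition}\label{def:remote}
Let $F$ be a finite subset of $\Omega$ containing $v$. A point $w\in\Omega$ is \emph{remote from $F$} if the following hold.
\begin{description}
\item[$(R1)$] For all $b\in F$ and $g\in G$, we have $\{w^g,b^g\}\not\subseteq F$.
\item[$(R2)$] If $y\in\Omega$, $b_1,b_2,u_1,u_2\in F$ and $g_1,g_2\in G$ satisfy
\[
\{y,u_1\}=\{w^{g_1},b_1^{g_1}\}\quad\text{and}\quad\{y,u_2\}=\{w^{g_2},b_2^{g_2}\},
\]
then $g_1=g_2$.
\end{description}
\end{definition}

Taking $g=1$ in $(R1)$ shows that $w\notin F$.

\begin{lemma}\label{lem:remote}
For every finite subset $F$ of $\Omega$ containing $v$, some point of $\Omega$ is remote from $F$.
\end{lemma}

\begin{proof}
Let $D=\{g\in G\mid F^g\cap F\neq\emptyset\}$. This set is finite and inverse-closed, and it contains $H$. Write $D^2=\{de\mid d,e\in D\}$ and note that $D\subseteq D^2$.

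\smallskip
\noindent\textsc{Claim.} There is an element $x\in G$ such that
\begin{description}
\item[$(i)$] $x\notin D^2$;
\item[$(ii)$] $xnx^{-1}\notin D^2$ for all $n\in D^2\setminus\{1\}$;
\item[$(iii)$] $xnx\notin D^2$ for all $n\in D^2$.
\end{description}

\noindent Fix $n,d\in D^2$. If $n\neq1$, then the solutions of $xnx^{-1}=d$, if there are any, form a coset of the centraliser $\C_G(n)$. The equation $xnx=d$ is equivalent to $(xn)^2=dn$. If $dn=1$, its only solution is $x=n^{-1}$, because $G$ has no element of order $2$. If $dn\neq1$, all its solutions lie in $\C_G(dn)n^{-1}$. Hence the elements violating $(i)$, $(ii)$ or $(iii)$ lie in finitely many cosets of subgroups of infinite index. By a lemma of B.~H.~Neumann~\cite{Neu}, no group is a finite union of such cosets.~$_\blacksquare$

\smallskip
Let $w=v^x$. As $v\in F$, we have $xg\in D$ whenever $w^g\in F$. If $\{w^g,b^g\}\subseteq F$ with $b\in F$, then both $xg$ and $g$ lie in $D$, contrary to $(i)$. This proves $(R1)$.

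Now assume the hypothesis of $(R2)$. Up to exchanging the indices $1$ and $2$, there are three cases.

Suppose first that $y=w^{g_1}=w^{g_2}$. Then $b_i^{g_i}=u_i$, so $g_1,g_2\in D$ and $n=g_2g_1^{-1}$ lies in $D^2$. Since $n$ fixes $w$, we have $xnx^{-1}\in H\subseteq D^2$. By $(ii)$, $n=1$.

Suppose next that $y=b_1^{g_1}=b_2^{g_2}$. Then $n=g_2g_1^{-1}$ lies in $D$. Also $w^{g_i}=u_i$, so $xg_1,xg_2\in D$ and $xnx^{-1}=(xg_2)(xg_1)^{-1}\in D^2$. Again $(ii)$ gives $n=1$.

Suppose finally that $y=w^{g_1}=b_2^{g_2}$. Then $b_1^{g_1}=u_1$, $w^{g_2}=u_2$ and $w^{g_1g_2^{-1}}=b_2$. Therefore $g_1$, $xg_2$ and $xg_1g_2^{-1}$ all lie in $D$. The element $n=g_1(xg_2)^{-1}$ of $D^2$ satisfies $xnx=xg_1g_2^{-1}\in D$, contrary to $(iii)$.
\end{proof}

\subsection{Automorphisms preserving every edge-orbit}\label{ss:colour}

\begin{proposition}\label{prop:colour}
There is a connected, locally finite, $G$-invariant graph $\Gamma_1$ on $\Omega$ such that every permutation of $\Omega$ preserving each $G$-orbit of edges of $\Gamma_1$ belongs to $G$.
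\end{proposition}

\begin{proof}
Let $B_r(u)$ denote the ball of radius $r$ about $u$ in $\Gamma_0$. Since $G$ is faithful and $H$ is finite, we can choose $r\geq1$ such that only the identity of $G$ fixes $B_r(v)$ pointwise. Put $F=B_{r+1}(v)$ and let $w$ be remote from $F$. Form $\Gamma_1$ by adding to $\Gamma_0$ the edges $\{w^g,b^g\}$ with $b\in F$ and $g\in G$. Let $A$ be the group of permutations of $\Omega$ preserving each $G$-orbit of edges of $\Gamma_1$. Then $G\leq A\leq\Aut(\Gamma_0)$.

Let $\varphi\in A_v$, so that $F^\varphi=F$. For each $b\in F$, there is $g_b\in G$ with
\[
\{w^\varphi,b^\varphi\}=\{w^{g_b},b^{g_b}\}.
\]
By $(R2)$, applied with $y=w^\varphi$, the elements $g_b$ are all equal, say to $g$. As $|F|\geq2$, the only point common to all the pairs $\{w^g,b^g\}$ is $w^g$. Hence $w^\varphi=w^g$, and so $b^\varphi=b^g$ for every $b\in F$.

Now let $\varphi\in A$ be arbitrary. By the previous paragraph and the transitivity of $G$, for every $u\in\Omega$ there is $h_u\in G$ that agrees with $\varphi$ on $B_{r+1}(u)$. If $u$ and $u'$ are adjacent in $\Gamma_0$, then $h_u$ and $h_{u'}$ agree on $B_r(u)$ and are therefore equal. Since $\Gamma_0$ is connected, $h_u$ does not depend on $u$. Thus $\varphi\in G$.
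\end{proof}

\subsection{Adding triangles}\label{ss:triangles}

For an edge $e$ of a graph $\Sigma$, let $\tau_\Sigma(e)$ be the number of triangles of $\Sigma$ containing $e$. The idea of marking the generators in a Cayley graph by these numbers is due to de la Salle and Tessera~\cite{ST}, and was developed in~\cite{LS1,LS2}. Remote points allow us to use it when $H\neq1$.

\begin{proposition}\label{prop:triangles}
Let $\Sigma$ be a connected, locally finite, $G$-invariant graph on $\Omega$, and let $E$ be a $G$-orbit of edges of $\Sigma$. Then $\Sigma$ is a subgraph of a locally finite $G$-invariant graph $\Sigma'$ on $\Omega$ such that
\begin{description}
\item[$(A)$] $\tau_{\Sigma'}(e)>\tau_\Sigma(e)$ for every $e\in E$;
\item[$(B)$] $\tau_{\Sigma'}(e)=\tau_\Sigma(e)$ for every edge $e$ of $\Sigma$ outside $E$;
\item[$(C)$] $\tau_{\Sigma'}(e)\leq8|H|$ for every edge $e$ of $\Sigma'$ that is not an edge of $\Sigma$.
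\end{description}
\end{proposition}

\begin{proof}
Choose $z$ with $\{v,z\}\in E$. Let $F$ be the ball of radius $2$ about $v$ in $\Sigma$, and let $w$ be remote from $F$. Form $\Sigma'$ by adding the edges $\{w^g,v^g\}$ and $\{w^g,z^g\}$ for $g\in G$. We call these edges \emph{new}, and the edges of $\Sigma$ \emph{old}.

Each new edge has a translate containing $v$. So, by $(R1)$, its ends are at distance greater than $2$ in $\Sigma$. It follows that no edge is both new and old, and that no triangle has exactly one new edge.

Consider a triangle with exactly two new edges. After translating it, we may assume that its old edge contains $v$ and hence lies in $F$. By $(R2)$, its new edges are $\{w^g,v^g\}$ and $\{w^g,z^g\}$ for one and the same $g\in G$. Its old edge is then $\{v^g,z^g\}$, which belongs to $E$. This proves $(B)$, and the triangle $\{w,v,z\}$ and its translates give $(A)$.

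Each vertex lies on at most $4|H|$ new edges. A triangle containing a new edge $e$ contains a second new edge, which meets $e$ and, together with $e$, determines the triangle. This proves $(C)$.
\end{proof}

\section{Proof of Theorems~\ref{thm:main} and~\ref{thm:rigid}}\label{sec:main}

\begin{proof}[Proof of Theorem~\ref{thm:rigid}]
Let $\Gamma_1$ be as in Proposition~\ref{prop:colour}, and let $E_1,\ldots,E_k$ be the orbits of $G$ on its edges. Apply Proposition~\ref{prop:triangles} repeatedly to $E_1$, then repeatedly to $E_2$, and so on. By $(A)$ and $(B)$, after finitely many steps we reach a connected, locally finite, $G$-invariant graph $\Gamma$ in which
\[
8|H|<\tau_\Gamma(e_1)<\tau_\Gamma(e_2)<\cdots<\tau_\Gamma(e_k)\qquad\text{whenever }e_i\in E_i.
\]
Any other edge of $\Gamma$ lay in at most $8|H|$ triangles when it was added, by $(C)$, and gained none afterwards, by $(B)$. Automorphisms of $\Gamma$ preserve $\tau_\Gamma$, and hence preserve each $E_i$. Proposition~\ref{prop:colour} now yields $\Aut(\Gamma)=G$.
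\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
By Lemma~\ref{lem:ivanov} and Theorem~\ref{thm:rigid}, there is a connected locally finite graph $\Gamma$ on the cosets of $H_p$ with $\Aut(\Gamma)=M_p$. It is infinite and vertex-transitive, and its vertex-stabilisers are the conjugates of $H_p$. By Lemma~\ref{lem:ivanov}, these conjugates cover $M_p$.
\end{proof}

\section{Proof of Theorem~\ref{thm:cayley}}\label{sec:cayley}

Let $\Omega_p$ be the set of right cosets of $H_p$ in $M_p$. We first replace each point of $\Omega_p$ by a finite field, in such a way that no derangement is created.

\begin{lemma}\label{lem:fibres}
Let $q$ be a prime different from $p$. There are a set $X$, a map $X\to\Omega_p$ whose fibres all have size $q^{p-1}$, and a transitive group $L\leq\Sym(X)$ such that
\begin{description}
\item[$(i)$] $L$ permutes the fibres, and induces $M_p$ on $\Omega_p$;
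\item[$(ii)$] $L$ has infinite point-stabilisers;
\item[$(iii)$] $L$ contains no derangement.
\end{description}
\end{lemma}

\begin{proof}
Write $H_p=\langle c\rangle$. Let $\mathbb F$ be the field of order $q^{p-1}$, and let $\zeta\in\mathbb F$ have multiplicative order $p$. Let $X$ be the set of orbits of the permutation $(g,a)\mapsto(cg,\zeta a)$ of $M_p\times\mathbb F$, and write $[g,a]$ for the orbit of $(g,a)$. We map $[g,a]$ to $H_pg$. For fixed $g$, the map $a\mapsto[g,a]$ is a bijection from $\mathbb F$ onto the fibre over $H_pg$. It makes this fibre an additive group, and the addition does not depend on the representative $g$.

The rule $[g,a]^m=[gm,a]$ defines an action of $M_p$ on $X$ that maps fibres isomorphically to fibres. Let $T$ be the group of permutations of $X$ that act as a translation on every fibre and as the identity on all but finitely many fibres. Then $M_p$ normalises $T$, and $L=TM_p$ is a transitive group satisfying $(i)$ and $(ii)$.

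Let $t\in T$ and $m\in M_p$. If $m=1$, then $tm$ has fixed points because $\Omega_p$ is infinite. Otherwise, Lemma~\ref{lem:ivanov} gives $m=g^{-1}c^ig$ for some $g\in M_p$ and $1\leq i\leq p-1$. Hence $[g,a]^m=[c^ig,a]=[g,\zeta^{-i}a]$. So $tm$ acts on the fibre over $H_pg$ as $a\mapsto\zeta^{-i}(a+b)$ for some $b\in\mathbb F$. This map has a fixed point, since $\zeta^{-i}\neq1$.
\end{proof}

To obtain a Cayley graph, we need the size of the fibres to be divisible by the order of the stabiliser of a point below them. This is not so in Lemma~\ref{lem:fibres}, but it can be arranged by using two primes at once.

\begin{proof}[Proof of Theorem~\ref{thm:cayley}]
Let $p$ and $q$ be distinct sufficiently large primes. Let $X_p$ and $L_p$ be given by Lemma~\ref{lem:fibres}, and let $X_q$ and $L_q$ be given by the same lemma with $p$ and $q$ exchanged. Let $\Delta$ be the cartesian product of an $M_p$-invariant graph on $\Omega_p$ and an $M_q$-invariant graph on $\Omega_q$, both connected and locally finite. The fibres of the map $X_p\times X_q\to\V\Delta$ have size $n=q^{p-1}p^{q-1}$.

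Define $\Gamma$ on $X_p\times X_q$ by joining two points when their images are adjacent in $\Delta$. Thus $\Gamma$ is the lexicographic product $\Delta[\overline{\K}_n]$, which is infinite, connected and locally finite. By Lemma~\ref{lem:fibres}, $L_p\times L_q$ is a rotarily transitive subgroup of $\Aut(\Gamma)$ with infinite vertex-stabilisers.

To see that $\Gamma$ is a Cayley graph, we argue as Sabidussi~\cite{Sab} does. Let $Z$ be a cyclic group of order $n/(pq)$, acting trivially on $\Delta$. Then $R=M_p\times M_q\times Z$ acts transitively on $\V\Delta$ with stabilisers of order $n$. Fix $\delta\in\V\Delta$ and put $S=\{s\in R\mid\delta^s\in\Delta(\delta)\}$. We have $gh^{-1}\in S$ if and only if $\delta^g$ and $\delta^h$ are adjacent. Since the fibres of $g\mapsto\delta^g$ have size $n$, it follows that $\Cay(R,S)\cong\Delta[\overline{\K}_n]\cong\Gamma$.
\end{proof}

\section{Proof of Theorem~\ref{thm:cubic}}\label{sec:cubic}

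We use three known results. The \emph{arcs} of a graph are its ordered pairs of adjacent vertices.

\begin{theorem}[Glauberman \cite{Gla1,Gla2}]\label{thm:glauberman}
Let $P$ be a finite $2$-group, let $Q$ and $R$ be subgroups of index $2$, and let $\theta\colon R\to Q$ be an isomorphism. If no non-trivial subgroup of $R$ is $\theta$-invariant, then $P$ has nilpotency class at most $2$.
\end{theorem}

\begin{theorem}[Tutte \cite{Tutte}, Djokovi\'c and Miller \cite{DM}]\label{thm:tutte}
Let $\Gamma$ be a connected $3$-valent graph, finite or infinite. If $G\leq\Aut(\Gamma)$ is arc-transitive and $G_v$ is finite, then $G_v$ is isomorphic to one of $\C_3$, $\Sym(3)$, $\Sym(3)\times\C_2$, $\Sym(4)$ and $\Sym(4)\times\C_2$.
\end{theorem}

\begin{theorem}[Mamontov \cite{Mam}]\label{thm:mamontov}
A group in which every element has order $1$, $2$, $3$, $4$ or $6$ is locally finite.
\end{theorem}

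The argument in the next lemma goes back to Tutte and Sims. We follow the version for finite digraphs given by Poto\v{c}nik, Spiga and Verret~\cite[Section~3.2]{PSV}, with a hypothesis on cyclic subgroups in place of finiteness.

\begin{lemma}\label{lem:digraph}
Let $\Lambda$ be a connected digraph of out-valency $2$, and let $G\leq\Aut(\Lambda)$ be vertex-transitive. If every cyclic subgroup of $G$ has only finite orbits, then the vertex-stabilisers in $G$ are finite, of exponent dividing $4$.
\end{lemma}

\begin{proof}
By a $t$-arc we mean a directed walk of length $t$. Given an arc $(u,w)$, choose $g\in G$ with $u^g=w$, and choose $n\geq1$ with $u^{g^n}=u$. Then $(u,u^g,\ldots,u^{g^n})$ is a closed $n$-arc. So every arc lies on a closed directed walk, and $\Lambda$ is strongly connected. Changing the last vertex of a closed $n$-arc produces an $n$-arc that is not closed, so $G$ is not transitive on $n$-arcs. Hence there is a largest $t\geq0$ for which $G$ is transitive on $t$-arcs.

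By maximality of $t$, the stabiliser of a $t$-arc fixes both out-neighbours of its last vertex. Applying this repeatedly and using strong connectivity, we see that this stabiliser is trivial. Thus $G$ is regular on $t$-arcs, and the stabiliser of a $(t-j)$-arc has order $2^j$ for $0\leq j\leq t$. In particular, vertex-stabilisers have order $2^t$, and we may assume that $t\geq1$.

Take a $(t+1)$-arc $(v_0,\ldots,v_{t+1})$, and let $a\in G$ map $(v_1,\ldots,v_{t+1})$ to $(v_0,\ldots,v_t)$. Extend the notation by setting $v_i=v_0^{a^{-i}}$ for all $i\in\mathbb Z$. For $0\leq j\leq t$, let $P_j$ be the stabiliser of $(v_0,\ldots,v_{t-j})$. Let $x_0$ be the involution in $P_1$, and put $x_i=x_0^{a^i}$. Then $x_i$ fixes $v_{-i},\ldots,v_{t-1-i}$ and moves $v_{t-i}$. Therefore $x_i\in P_{i+1}\setminus P_i$ for $0\leq i<t$, and $P=P_t=G_{v_0}$ is generated by the involutions $x_0,\ldots,x_{t-1}$.

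Conjugation by $a$ maps the stabiliser of $(v_0,v_1)$ onto the stabiliser of $(v_{-1},v_0)$, and both have index $2$ in $P$. A subgroup of $P$ normalised by $a$ fixes every $v_i$ and so is trivial. By Theorem~\ref{thm:glauberman}, $P$ has class at most $2$. As $P$ is generated by involutions, both $[P,P]$ and $P/[P,P]$ are elementary abelian, and the lemma follows.
\end{proof}

For finite $3$-valent vertex-transitive graphs, the bound on element orders obtained below appears in~\cite{PTV}. The additional point here is that the vertex-stabilisers are forced to be finite.

\begin{proof}[Proof of Theorem~\ref{thm:cubic}]
Suppose that $\Gamma$ is infinite and connected, has valency at most $3$, and admits a rotarily transitive group $G$. Each element of $G$ preserves all the balls about some vertex, so every cyclic subgroup of $G$ has finite orbits on vertices and on arcs. Let $v\in\V\Gamma$.

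\smallskip
\noindent\textsc{Claim.} $G_v$ is finite, and each of its elements has order $1$, $2$, $3$, $4$ or $6$.

\noindent If $\Gamma$ has valency $2$, then $|G_v|\leq2$. If $G_v$ fixes $\Gamma(v)$ pointwise, then $G_v=1$ by connectivity. So we may assume that $\Gamma$ is $3$-valent, and that $G_v$ either is transitive on $\Gamma(v)$ or fixes exactly one neighbour of $v$. In each case we define a digraph $\Lambda$ and an involution $\alpha\mapsto\alpha^*$ of its vertex-set.

In the first case, the vertices of $\Lambda$ are the arcs of $\Gamma$. The out-neighbours of $(u,w)$ are the two arcs $(w,y)$ with $y\neq u$, and $(u,w)^*=(w,u)$.

In the second case, the vertices of $\Lambda$ are those of $\Gamma$, and $u^*$ is the neighbour of $u$ fixed by $G_u$. Choose $g\in G$ with $u^g=u^*$, and choose $n\geq1$ with $u^{g^n}=u$. Then
\[
G_u\leq G_u^{\,g}\leq\cdots\leq G_u^{\,g^n}=G_u.
\]
Hence $G_{u^*}=G_u$ and $u^{**}=u$. The out-neighbours of $u$ are the two elements of $\Gamma(u^*)\setminus\{u\}$.

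In both cases, $\Lambda$ has out-valency $2$ and $G$ is vertex-transitive on $\Lambda$. The map $*$ commutes with $G$, and $(\alpha,\beta)$ is an arc of $\Lambda$ if and only if $(\beta^*,\alpha^*)$ is. Let $U$ be a connected component of $\Lambda$. Then $U^*$ is also a component, so $U\cup U^*$ is closed under $*$ and under taking out-neighbours. As $\Gamma$ is connected, $U\cup U^*$ is the whole vertex-set of $\Lambda$. The setwise stabiliser of $U$ in $G$ is therefore faithful on $U$. It is also transitive on $U$, and contains $G_\alpha$ for each $\alpha\in U$. By Lemma~\ref{lem:digraph}, $G_\alpha$ is finite, of exponent dividing $4$.

This proves the claim in the second case. In the first case it shows that $G_v$ is finite, and the claim follows from Theorem~\ref{thm:tutte}.~$_\blacksquare$

\smallskip
Since $\Gamma$ is connected and locally finite and $G_v$ is finite, $G$ is finitely generated. Every element of $G$ is conjugate to an element of $G_v$, so $G$ is finite by the claim and Theorem~\ref{thm:mamontov}. This is impossible, because $G$ is transitive on the infinite set $\V\Gamma$.
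\end{proof}

\section{Additional remarks}\label{sec:remarks}

\subsection{Rotarily transitive Cayley graphs}

The graph in Theorem~\ref{thm:cayley} has an automorphism group with infinite vertex-stabilisers, and every answer to question $(2)$ must share this feature. Indeed, let $\Gamma$ be infinite, let $R\leq\Aut(\Gamma)$ be regular on $\V\Gamma$, and let $G\leq\Aut(\Gamma)$ be rotarily transitive. Then $R\cap G=1$. If $\Aut(\Gamma)_v$ were finite, then $R$ and $G$ would both have finite index in the infinite group $\Aut(\Gamma)$, and $R\cap G$ would be infinite.

\subsection{The two remaining questions}

The gap in question $(3)$ is very large, since the graphs in Theorem~\ref{thm:main} have valency at least $p$. Narrowing it runs into the Burnside problem. A rotarily transitive group with finite vertex-stabilisers on an infinite graph is infinite and finitely generated, and has the same exponent as its vertex-stabiliser. For the $4$-valent amalgams of Djokovi\'c~\cite{Djo} this exponent divides $8$, and it is not known whether finitely generated groups of exponent $8$ are finite.

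The construction in Section~\ref{sec:cayley} does not answer question $(6)$. It relies on the elements of $T$ having finite support, whereas the full automorphism group also contains permutations that translate every fibre non-trivially.

\end{document}
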